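\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{ithm}[subsection]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}
\def\Z{\mathbb Z}
\def\FF{\mathbb F}
\def\KK{\mathbb K}
\def\A{\mathcal A}
\def\N{\mathcal N}
\def\O{\mathcal O}
\def\cS{\mathcal S}
\def\T{\mathcal T}
\def\Y{\mathcal Y}
\def\Fl{\mathcal F\ell}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\ft{\mathfrak t}
\def\fu{\mathfrak u}
\def\dom{{\rm dom}}
\def\ssc{{\rm sc}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Affine Deligne-Lusztig varieties with irreducible bounds]{Connected components of affine Deligne-Lusztig varieties with arbitrary irreducible bounds}
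\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Chen, Kisin and Viehmann computed the connected components of the affine Deligne-Lusztig variety attached to a minuscule double coset. We show that their formula persists when the double coset is replaced by any bounded, closed, irreducible subset of the loop group which is stable under $\sigma$-conjugation by a parahoric subgroup, such as the closure of a central leaf. This holds for every reductive group over a local field whose residue field has more than three elements, and for simply connected groups over every local field.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field, of either characteristic, whose residue field $k$ has characteristic $p$ and $q$ elements. Write $L$ for the completed maximal unramified extension of $F$, $\bar k$ for its residue field, $\epsilon$ for a uniformizer of $F$ and $\sigma$ for the Frobenius of $L/F$. Fix a connected reductive group $G$ over $F$, with loop group $LG$, and a $\sigma$-stable parahoric subgroup $K\subset G(L)$.

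By a \emph{bound} we mean a closed irreducible subset $Z\subset LG$ which meets only finitely many double cosets of $K$, and is stable under $z\mapsto g^{-1}z\sigma(g)$ for $g\in K$. A bound and an element $b\in G(L)$ define a closed subset of the partial affine flag variety,
$$X_Z(b)=\{g\in G(L)/K\mid g^{-1}b\sigma(g)\in Z\}.$$
The group $J_b(F)=\{g\in G(L)\mid g^{-1}b\sigma(g)=b\}$ acts on it.

If $K$ is hyperspecial and $Z$ is the closure of $K\epsilon^\mu K$, this is the usual variety $X_{\preceq\mu}(b)$. Most bounds are not unions of double cosets. Examples are the closure of a single $K$-$\sigma$-conjugacy class (a central leaf), of a truncation stratum of any level, or of an irreducible component of a Newton stratum. In general, $X_Z(b)$ parametrizes the lattices in the isocrystal $b$ which are limits of members of a given irreducible family of $F$-crystals with $G$-structure.

Our purpose is to compute $\pi_0(X_Z(b))$. Let $\Omega$ be the group of coinvariants of inertia in $\pi_1(G)$, let $w_G:G(L)\to\Omega$ be the Kottwitz homomorphism, and let $\kappa_G$ be its composite with $\Omega\to\Omega_\sigma$. Denote the dominant Newton point of $b$ by $\nu(b)$. The geometric generic point of $Z$ determines a $\sigma$-conjugacy class $[b_Z]$. We call $(Z,b)$ \emph{Hodge-Newton irreducible} if $\kappa_G(b)=\kappa_G(b_Z)$ and $\nu(b_Z)-\nu(b)$ is a linear combination of the simple coroots in which every coefficient is positive. As $w_G$ is constant on $Z$, we can then write $w_G(b)-w_G(Z)=(1-\sigma)c_{b,Z}$ with $c_{b,Z}\in\Omega$.

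\begin{ithm}\label{main}
Let $(Z,b)$ be Hodge-Newton irreducible, and assume $q>3$. Then $w_G$ gives a bijection
$$\pi_0(X_Z(b))\cong c_{b,Z}+\Omega^\sigma.$$
The same holds for every $q$ if $G$ is semisimple and simply connected, or if $Z$ is the closure of a double coset of $K$.
\end{ithm}

For $K$ hyperspecial and $Z=K\epsilon^\mu K$ with $\mu$ minuscule, our hypothesis is the one in \cite[Theorem 2.5.6]{CKV}, and we recover the bijection in the main theorem of Chen, Kisin and Viehmann \cite[Theorem 1.1]{CKV}. Already in that case the Hodge-Newton decomposition shows that the hypothesis cannot be dropped. We do not know whether the restriction on $q$ is needed. For $q\le3$ and general $G$ and $Z$ we prove only the following weaker statement.

\begin{ithm}\label{trans}
Let $(Z,b)$ be Hodge-Newton irreducible, and let $q$ be arbitrary. Then $J_b(F)$ permutes the connected components of $X_Z(b)$ transitively, and $w_G:\pi_0(X_Z(b))\to c_{b,Z}+\Omega^\sigma$ is surjective with finite fibres.
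\end{ithm}

Here is what this says about $p$-divisible groups. Let $\mathbb X$ be a $p$-divisible group over $\bar\FF_p$, with Rapoport-Zink space $\mathcal M$. Let $\mathbb Y$ be a $p$-divisible group of the same height and dimension over an algebraically closed extension of $\bar\FF_p$. Let $\mathcal M(\mathbb Y)\subset\mathcal M$ be the locus where the universal group is a specialization of $\mathbb Y$ (see Section \ref{secRZ}).

\begin{ithm}\label{RZ}
Suppose that the Newton polygon of $\mathbb X$ lies strictly above that of $\mathbb Y$, apart from the end points. If $p$ is odd, the height of the quasi-isogeny gives a bijection $\pi_0(\mathcal M(\mathbb Y))\cong\Z$. For principally quasi-polarized groups, and quasi-isogenies which preserve the polarizations exactly, the analogous locus is non-empty and connected for every $p$.
\end{ithm}

Earlier work on $\pi_0$ concerns unions of double cosets. At hyperspecial level, Viehmann \cite{Vi} treated split groups, and Nie \cite{Ni} removed the minuscule hypothesis from \cite{CKV}. For the union over the $\mu$-admissible set at parahoric level, He and Zhou \cite{HZ} settled the basic case, and Gleason, Lim and Xu \cite{GLX} the Hodge-Newton irreducible case for all $p$-adic groups. That union is usually reducible, and we do not reprove their theorem. What is new in Theorem \ref{main} is that $Z$ need not be invariant under left or right multiplication: the answer is the same for all irreducible families with a given generic isogeny class. Central leaves were introduced by Oort \cite{Oo}, and the boundaries of the leaves of minimal $p$-divisible groups are studied in \cite{HH}, \cite{Hi}.

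The curves constructed in \cite{CKV} need not lie in $X_Z(b)$, so we argue differently. Section \ref{secprel} contains the reductions, and chooses a straight element $x$ of the affine Weyl group representing $[b_Z]$. In Section \ref{secstraight} we treat the Schubert variety of $x$, by applying Smith theory \cite{Sy} to a cyclic shift. (A cyclic action of this kind on shtukas is used by Feng \cite{Fe} to study base change.) In Section \ref{secconn} we pass to an arbitrary bound. It is related to the Schubert variety through a finite covering of Igusa type, and we show that this covering remains connected over $[b]$. The layer by layer computation of its monodromy is in the tradition of Igusa's theorem; compare \cite{AN}, and \cite{vHX} for the global question. Section \ref{secRZ} deduces Theorem \ref{RZ}.

\section{Bounds and straight elements}\label{secprel}

\subsection{Loop groups}

\begin{para}
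For a perfect $\bar k$-algebra $R$, let $\mathbb W(R)$ be $R[\![\epsilon]\!]$ or the ring of ramified Witt vectors, according to the characteristic of $F$, and write $[z]$ for Teichm\"uller lifts. Then $LG(R)=G(\mathbb W(R)[1/\epsilon])$. All our schemes are perfect, and words such as ``projective'' and ``finite'' are meant up to perfection. Parahoric and Moy-Prasad subgroups are regarded as group schemes over $\bar k$.

Choose a $\sigma$-stable Iwahori subgroup $I\subset K$, and a maximal $L$-split torus $S$, defined over $F$, whose apartment $\A$ contains the open alcove $\fa$ of $I$. Let $T$ be the centralizer of $S$, and $\T$ its parahoric subgroup. The quotient of $I$ by its pro-unipotent radical $I^+$ is a torus $\bar S$ with cocharacter group $X_*(S)$. The Iwahori subgroup of an alcove $C\subset\A$ is denoted $I_C$. The affine flag variety $\Fl=LG/I$ is ind-projective (\cite{Zh}, \cite{BS}).
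\end{para}

\begin{para}
A \emph{place} is a valuation ring $V\supset\bar k$ with residue field $\bar k$ and algebraically closed fraction field, always denoted $\KK$. We write $\val$ for its valuation, and a bar for the reduction of a $V$-point. Since $\Fl(\KK)=\Fl(V)$ and $V$ is strictly henselian,
\begin{equation}\label{iwasawa}
LG(\KK)=LG(V)\,I_C(\KK),\qquad LG(V)\cap I_C(\KK)=I_C(V).
\end{equation}
Every $\bar k$-point of an integral scheme is the reduction of a geometric generic point at some place.
\end{para}

\subsection{Reduction to the neutral component}\label{secred}

\begin{para}
A bound for $K$ is a bound for $I$, and the variety at level $I$ is a $K/I$-bundle over the variety at level $K$. So we may assume $K=I$. Choose $\dot\tau\in G(L)$ normalizing $I$ and $S$ with $w_G(\dot\tau)=w_G(Z)$. It is basic, so $\Ad(\dot\tau)\sigma$ is the Frobenius of an inner form of $G$. Replacing $(\sigma,Z,b)$ by $(\Ad(\dot\tau)\sigma,Z\dot\tau^{-1},b\dot\tau^{-1})$ changes neither $X_Z(b)$ nor the hypothesis. Thus we may assume $w_G(Z)=0$.

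Let $f:G^{\ssc}\to G$ be the simply connected cover of the derived group. It identifies the affine flag variety of $G^{\ssc}$ with the neutral component $\Fl^0$ of $\Fl$. We have $I=\T\cdot f(I^{\ssc})$ and $f^{-1}(\T)=\T^{\ssc}$. The homomorphism $I^{\ssc}\to I$ has finite kernel, hence is finite. With \eqref{iwasawa} this gives, for $g\in LG^{\ssc}(\KK)$,
\begin{equation}\label{integral}
f(g)\in LG(V)\ \Longrightarrow\ g\in LG^{\ssc}(V).
\end{equation}
By Lang's theorem for $\T$, each class with $\kappa_G=0$ meets $f(G^{\ssc}(L))$. So $[b]$ and $[b_Z]$ come from classes in $G^{\ssc}(L)$, which we call $[b]$ and $[b']$. We often omit $f$ from the notation.
\end{para}

\begin{lemma}\label{surj}
For $g\in G^{\ssc}(L)$, the map $w_G:J_{g}(F)\to\Omega^\sigma$ is onto.
\end{lemma}
\begin{proof}
By Lang's theorem for $\T$, an element of $\Omega^\sigma$ has a representative $\dot\omega\in G(F)$. The elements $g$ and $\dot\omega^{-1}g\dot\omega$ of $G^{\ssc}(L)$ have the same Newton point. By Kottwitz's classification \cite[4.13]{Ko}, $\dot\omega^{-1}g\dot\omega=hg\sigma(h)^{-1}$ with $h\in G^{\ssc}(L)$. Then $\dot\omega f(h)\in J_g(F)$.
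\end{proof}

For $b\in G^{\ssc}(L)$, it follows that $X_Z(b)$ is a disjoint union, indexed by $\Omega^\sigma$, of translates of $X_Z(b)\cap\Fl^0$ under $J_b(F)$.

\subsection{Straight elements}

\begin{para}\label{setup}
From now on, except in the proofs of the three theorems of the introduction, \emph{$G$ is semisimple and simply connected, and $[b],[b']$ are classes such that every simple coroot has positive coefficient in $\nu(b')-\nu(b)$.}

The Iwahori-Weyl group is the affine Weyl group $W=Q^\vee\rtimes W_0$ of a reduced root system $\Sigma$. We take a special vertex of $\fa$ as origin, call the chamber containing $\fa$ dominant, and write $t^\lambda$ for translation by $\lambda$. Each wall is the zero set of two affine roots $\pm a$. The gradient of $a$ is a root of $S$. We use it to define $\langle a,\cdot\rangle$ and $a^\vee\in X_*(S)$, and we call $a$ multipliable or divisible if its gradient is. Fix the $W_0$-invariant inner product $(\ ,\ )$ for which the longest roots of $S$ in each irreducible factor have length $1$.

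Put $w^{(N)}=w\sigma(w)\cdots\sigma^{N-1}(w)$. An element $w\in W$ is \emph{straight} if $\ell(w^{(N)})=N\ell(w)$ for all $N$. For $N$ sufficiently divisible, $(w\sigma)^N$ acts on $\A$ as translation by $N\nu_w$, where $-\nu_w$ is conjugate to the Newton point of any representative $\dot w$.
\end{para}

\begin{lemma}\label{choice}
There are straight elements $x_0\le x$ representing $[b]$ and $[b']$, and a point $v\in\fa$ with $x\sigma(v)=v+\nu_x$.
\end{lemma}
\begin{proof}
Every class has a straight representative (\cite[Theorem 3.7]{He1}, \cite[\S1]{HZ}). Let $x$ be one for $[b']$. A wall separating $\fa$ from $x\fa$ also separates $\fa$ from $x^{(N)}\fa=\fa+N\nu_x$, so is not parallel to $\nu_x$. Hence $x\sigma$ preserves the component containing $\fa$ of the complement of the walls parallel to $\nu_x$. The map $v\mapsto x\sigma(v)-\nu_x$ has finite order, so it fixes a point $v$ of this convex set. After moving $v$ in the direction $\nu_x$ it lies in an open alcove, and after $\sigma$-conjugating $x$ in $W$ it lies in $\fa$. The new $x$ is straight, because $\ell(x^{(N)})$ is the number of walls meeting $[v,v+N\nu_x]$.

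By \cite[Theorem B and \S3.2]{He2}, a result which involves only $(W,\sigma)$, every class with Newton point $\le\nu(b')$ has a straight representative below any given straight representative of $[b']$. This provides $x_0$.
\end{proof}

\begin{para}\label{gallery}
Write $\phi=x\sigma$, also for its linear part, and put $\nu=\nu_x$, $\nu_0=\nu_{x_0}$. By hypothesis,
\begin{equation}\label{irr}
\text{every simple coroot has positive coefficient in }\nu_{\dom}-\nu_{0,\dom}.
\end{equation}
Perturbing the segment $[v,v+\nu]$ gives a reduced word $x=s_1\cdots s_n$ with the following property. If $C_j=s_1\cdots s_j\fa$, there are $0<\tau_1\le\dots\le\tau_n<1$ such that $v_j=v+\tau_j\nu$ lies in the closures of $C_{j-1}$ and $C_j$. Extend this to all $j\ge1$ by $s_{j+n}=\sigma(s_j)$ and $\tau_{j+n}=\tau_j+1$. Let $a_j$ be the simple affine root of $s_j$, and put $\beta_j=s_1\cdots s_{j-1}a_j$. Then $\beta_j(v_j)=0$ and $\beta_{j+n}=\phi\beta_j$.

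Fix a reduced subword of $s_1\cdots s_n$ with product $x_0$. Let $D_0$ be the set of deleted indices, and $D=D_0+n\Z_{\ge0}$. Choose representatives $\dot s_j$, and take
$$\dot x=\dot s_1\cdots\dot s_n,\qquad b=\prod_{j\le n,\ j\notin D_0}\dot s_j,\qquad\Phi=\Ad(\dot x)\sigma,\qquad\Phi_b=\Ad(b)\sigma.$$
A subset $D'\subset D$ is \emph{large} if it is obtained by discarding, for each non-reduced irreducible factor of the root system of $S$, either the multipliable or the divisible $\beta_j$ of that factor. If $G$ splits over $L$, then $D'=D$.
\end{para}

\begin{lemma}\label{folds}
If $D'$ is large, the reflections in the gradients of the $\beta_j$, $j\in D'$, generate $W_0$. The $\beta_j^\vee$, $j\in D$, generate $X_*(S)$.
\end{lemma}
\begin{proof}
Let $W'\subset W_0$ be the group generated by the reflections for all $j\in D$, and let $\Sigma'\subset\Sigma$ be the set of roots whose reflection lies in $W'$. The function
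$$\Theta(u)=\tfrac12\sum_{\alpha\in\Sigma\setminus\Sigma'}|\langle\alpha,u\rangle|$$
is $W'$-invariant. Let $w_j$ be the product of the affine reflections in the $\beta_i$ with $i\in D$ and $i\le j$, in increasing order from left to right. Then $w_js_1\cdots s_j$ is the product of the undeleted letters among $s_1,\dots,s_j$.

Take $N$ sufficiently divisible. The walls between $\fa$ and $\fa+N\nu$ are those of the $\beta_j$ with $j\le Nn$. As $x_0$ is straight, the walls between $\fa$ and $\fa+N\nu_0$ are those of the $w_j\beta_j$ with $j\le Nn$ and $j\notin D$, each occurring once. Counting the walls whose direction is not in $\Sigma'$, we get $\Theta(\nu_0)=\Theta(\nu)$.

The path equal to $w_j(v+\tau\nu)$ for $\tau_j\le\tau\le\tau_{j+1}$ is continuous, and runs from $v$ to $v+N\nu_0$ as $\tau$ runs from $0$ to $N$. So $\nu_0$ is a convex combination, with positive weights, of some vectors $u\in W'\nu$, and these all have $\Theta(u)=\Theta(\nu_0)$. Choose a basis $\Delta$ of $\Sigma$ for which $\nu_0$ is dominant. By the equality case of the triangle inequality, each such $u$ has $\langle\alpha,u\rangle\ge0$ for all positive $\alpha\notin\Sigma'$. The Weyl group of $\Delta'=\Delta\cap\Sigma'$ permutes these $\alpha$. Hence the $\Delta'$-dominant conjugate of $u$ is dominant, and equals $\nu_{\dom}$. Thus $\nu_{\dom}-\nu_0$ lies in the span of the coroots of $\Delta'$. By \eqref{irr}, $\Delta'=\Delta$ and $W'=W_0$.

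Consider a factor of type $BC_l$. In the direction of a multipliable root, multipliable and divisible walls alternate. So the two kinds occur equally often between $\fa$ and $\fa+N\nu$, and also between $\fa$ and $\fa+N\nu_0$. They therefore occur equally often among the $\beta_j$ with $j\in D$, $j\le Nn$. Since $W'=W_0$, one kind occurs, and so both do. The group generated by $D'$ thus contains a sign change and surjects onto the symmetric group on $l$ letters, so it contains the whole Weyl group of the factor.

Finally, discard the multipliable $\beta_j$. The lattice spanned by the remaining $\beta_j^\vee$ is $W_0$-stable, and every reflection is conjugate to one of the generators. So it contains the coroots of all non-multipliable roots. These span $X_*(S)$, as $G$ is simply connected.
\end{proof}

\subsection{Filtrations and Lang's theorem}

\begin{para}\label{rankone}
We recall the subgroups of rank one \cite[\S\S4.1--4.3]{BT}. Let $\ord$ be the valuation of $\bar L$. An affine root $a$ determines opposite root groups $U_+$ and $U_-$. They generate $\Res_{L_1/L}{\rm SL}_2$, or $\Res_{L_2/L}{\rm SU}_3$ for a quadratic extension $L_1/L_2$. Elements $g$ of $U_\pm$ are unitriangular matrices, and we write $d(g)$ for the corner entry. Multiplying by a central element of $U_\pm$ adds to $d(g)$ an arbitrary element in the first case, and an element of trace zero in the second. There are an isomorphism $\iota$ of $\Res_{L_1/L}\mathbb G_m$ with the maximal torus $T_a\subset T$ of this subgroup, and an element $\dot m$ of its normalizer, such that
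\begin{equation}\label{bruhat}
g\in U_+\,\iota(d(g))^{-1}\,\dot m\,U_+\qquad(g\in U_-,\ d(g)\text{ invertible}).
\end{equation}
Scaling matrix entries by Teichm\"uller lifts gives a morphism $u_a:\mathbb A^1\to LG$ into the affine root group of $a$, with $u_a(0)=1$, which parametrizes the associated graded line $\fu_a$. It is equivariant for the Teichm\"uller lift of $\bar S(\bar k)$. We have $d(u_a(z))=d_0[z]^\delta$, where $\delta=2$ if $a$ is multipliable and $\delta=1$ otherwise. In the unitary case the valuations of the non-zero elements of trace zero form one of the two cosets of $\ord(L_2^\times)$ in $\ord(L_1^\times)$. This coset contains $\ord(d_0)$ if $a$ is divisible, and does not if $a$ is multipliable.
\end{para}

\begin{para}\label{MP}
The torus $T$ is the product of the $T_a$ over a basis of roots. It is thus induced, and the Moy-Prasad groups $G_{v',r}$, $v'\in\A$, have their usual properties \cite[Chapter 13]{KP}. Namely $[G_{v',r},G_{v',r'}]\subset G_{v',r+r'}$, and for $r>0$ the group $G_{v',r}$ has Iwahori factorizations, and
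$$G_{v',r}/G_{v',r+}=\ft_r\oplus\bigoplus_{a(v')=r}\fu_a$$
is a vector group. Here $\ft_r=T_r/T_{r+}$ is spanned by the images $\ft_{a,r}$ of the groups $T_a\cap T_r$. The space $\ft_{a,r}$ is a line if $r\in\ord(L_1^\times)$, and zero otherwise.

Let $M$ be the centralizer of $\nu$, and let $N^\pm$ be the unipotent groups given by the roots which are positive, respectively negative, on $\nu$. For $v'\in v+\mathbb R\nu$ we have $G_{v',r}=N^-_{v',r}M_rN^+_{v',r}$, with $M_r$ independent of $v'$. The group $N^+_{v',r}$ increases, and $N^-_{v',r}$ decreases, as $v'$ moves in the direction $\nu$. Put $\fm_r=M_r/M_{r+}$, and let $\pr:G_{v',r}\to\fm_r$ be the projection. The map $\Phi$ takes $G_{v',r}$ to $G_{v'+\nu,r}$ and is $q$-semilinear on $\fm_r$. Moreover
\begin{equation}\label{contract}
\Phi(N^-_{v,r})\subset G_{v,r+},\qquad\Phi^{-1}(N^+_{v,r})\subset G_{v,r+}.
\end{equation}
By \eqref{contract} and uniqueness of the factorization, the fixed group $I^\Phi$ lies in $M$. It is profinite, and its points do not depend on the algebraically closed field. The next lemma refines the argument of \cite[\S6]{GHKR}.
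\end{para}

\begin{lemma}\label{lang}
Let $\KK\supset\bar k$ be algebraically closed, $r>0$, $v'\in[v,v+\nu]$ and $g\in G_{v',r}(\KK)$. Then $g=h\Phi(h)^{-1}$ for some $h\in G_{v,r}(\KK)$ with $\pr(h)-\Phi\pr(h)=\pr(g)$. Moreover, every $\KK$-point of $IxI$ has the form $h\dot x\sigma(h)^{-1}$ with $h\in I(\KK)$.
\end{lemma}
\begin{proof}
We repeatedly replace $g$ by $c^{-1}g\Phi(c)$ with $c\in G_{v,r}$. Write $g=n^-mn^+$. Then $n^-m\in G_{v,r}$ and $n^+\in\Phi(N^+_{v,r})$, so $c=\Phi^{-1}(n^+)^{-1}$ moves $g$ into $G_{v,r}$. By \eqref{contract}, suitable $c\in N^-_{v,r}$ and $c\in\Phi^{-1}(N^+_{v,r})$ remove the $N^\pm$-components of $g$ modulo $G_{v,r+}$. None of these steps changes $\pr(g)$. By Lang's theorem there is $c\in M_r$ with $\pr(c)-\Phi\pr(c)=\pr(g)$, and it moves $g$ into $G_{v,r+}$. Now iterate. The product of all the $c$ converges to the required $h$.

A point of $IxI$ is $\sigma$-conjugate under $I$ to a point of $I\dot x$, and then, by Lang's theorem for $\bar S$, to a point of $I^+\dot x$. So the second claim follows from the first.
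\end{proof}

\section{The straight case}\label{secstraight}

Write $X_w(b)$ and $X_{\le w}(b)$ for the subsets of $\Fl$ defined by $IwI$ and by its closure. In the situation of \ref{gallery} we prove the following.

\subsection{Estimates in the Bruhat order}

\begin{prop}\label{base}
$X_{\le x}(b)$ is connected.
\end{prop}

We need two estimates. Denote the Demazure product by $*$, and the sum of the positive coroots of $\Sigma$ by $2\rho^\vee$. Write $\lambda\preceq\mu$ if $\mu-\lambda$ is a sum of positive coroots.

\begin{lemma}\label{order}
\begin{enumerate}
\item If $\lambda,\mu\in Q^\vee$ are dominant and $\lambda+4\rho^\vee\preceq\mu$, then each element of $W_0t^\lambda W_0$ lies below each element of $W_0t^\mu W_0$.
\item There is a constant $c_W$ such that $\ell(w*w')\ge\ell(w)+\ell(w')-c_W$ for all $w,w'\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w_0$ be the longest element of $W_0$. The shortest elements of the double cosets are ordered by $\preceq$, and the one for $\lambda+4\rho^\vee$ is
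$$t^{\lambda+4\rho^\vee}w_0=(t^{2\rho^\vee}w_0)(w_0t^\lambda)(t^{2\rho^\vee}w_0).$$
The lengths add in this product, and $w_0t^\lambda$ is the longest element of $W_0t^\lambda W_0$. This gives (1).

For (2) we may take $\Sigma$ irreducible. The coefficients of the simple coroots in a dominant unit vector then have a positive lower bound. So for a large constant $C$ and dominant $\mu$ with $|\mu|>C$, a dominant $\lambda\in Q^\vee$ nearest to $(1-C/|\mu|)\mu$ satisfies $\lambda+4\rho^\vee\preceq\mu$. By (1) there is thus a constant $c_0$ such that each $w$ lies above some $t^\lambda$ with $\lambda$ dominant and $\ell(t^\lambda)\ge\ell(w)-c_0$. (For short $w$ take $\lambda=0$.) Then $w*w'\ge t^\lambda*t^{\lambda'}=t^{\lambda+\lambda'}$, and $c_W=2c_0$ works.
\end{proof}

\subsection{Homology modulo $p$}

\begin{para}
For $U$ locally closed in an ind-projective scheme, put
$$H_i(U)=\varinjlim H^i_c(U',\FF_p)^\vee,$$
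where $U'$ runs over the quasi-compact closed subsets of $U$ and the cohomology is \'etale. There are long exact sequences for open-closed decompositions, and $H_i(U)=0$ for $i>\dim U$ by Artin-Schreier theory. If $U$ is ind-projective, then $H_0(U)=\FF_p[\pi_0(U)]$.

With these coefficients $\mathbb P^1$ is \emph{acyclic}, that is, it has the cohomology of a point. By proper base change, a projective map with acyclic geometric fibres is an isomorphism on homology. So the complement of a section in a $\mathbb P^1$-bundle over $U$ has no homology, and the complement of two disjoint sections has homology $H_{i-1}(U)$ in degree $i$.

A Demazure resolution is a composite of maps whose fibres are points or copies of $\mathbb P^1$: one multiplies in one letter at a time, and a Schubert variety meets a fibre of the projection to a minimal parahoric in at most one point or in the whole fibre. Hence its fibres are acyclic. Since its source is an iterated $\mathbb P^1$-bundle, Schubert varieties and $\Fl$ are acyclic. Since its fibres are connected, perfect Schubert varieties are normal.
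\end{para}

\begin{lemma}\label{bounded}
For all $w\in W$ and $g\in G(L)$ we have $H_i(X_{\le w}(g))=0$ for $i>c_W$.
\end{lemma}
\begin{proof}
Following \cite{He3}, consider
$$\gamma(w)=\lim_{N\to\infty}\tfrac1N\,\ell(w*\sigma(w)*\dots*\sigma^{N-1}(w)).$$
Clearly $\gamma(w'*w'')=\gamma(w''*\sigma(w'))$, and $\ell(w)-\gamma(w)\le c_W$ by Lemma \ref{order}. It is enough to show that $H_i(X_w(g))=0$ for $i>\ell(w)-\gamma(w)$. We induct on $\ell(w)$, using the reduction of Deligne and Lusztig (\cite[\S4]{He1}, \cite[\S4]{HZ}). Let $s$ be a simple reflection.

If $\ell(sw\sigma(s))=\ell(w)$, then $X_w(g)\cong X_{sw\sigma(s)}(g)$ and $\gamma(w)=\gamma(sw\sigma(s))$.

If $\ell(sw\sigma(s))=\ell(w)-2$, then $X_w(g)$ has a closed part which is the complement of a section in a $\mathbb P^1$-bundle over $X_{sw\sigma(s)}(g)$. The rest is the complement of two disjoint sections in a $\mathbb P^1$-bundle over $X_{sw}(g)$. So $H_i(X_w(g))=H_{i-1}(X_{sw}(g))$, while $\gamma(w)=\gamma(sw*\sigma(s))=\gamma(sw)$.

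By the theorem of He and Nie (\cite{HN}, see \cite[\S2]{He1}), steps of the first kind lead either to a step of the second kind, or to an element $w=uw'$ of the following form: $w'$ is straight, $u$ lies in a finite standard parabolic subgroup $W_J$, $w'$ is shortest in $W_Jw'$, and $w'\sigma(J)w'^{-1}=J$. Then $\gamma(w)=\ell(w')$. Also $X_w(g)$ is empty or a disjoint union of classical Deligne-Lusztig varieties of dimension $\ell(u)$ \cite[Theorem 4.8]{He1}. This completes the induction.
\end{proof}

The same induction gives $\dim X_w(g)\le\ell(w)$. Note that $c_W$ is unchanged when $F$ is replaced by a finite unramified extension.

\subsection{Cyclic shifts}

We use the following standard piece of Smith theory, cf.~\cite{Sy}.

\begin{lemma}\label{smith}
Let $X$ be ind-projective of finite dimension, with an automorphism $\theta$ such that $\theta^p=1$. If $H_i(X)=0$ for $i>d$, then $H_d(X^\theta)\to H_d(X)$ is injective.
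\end{lemma}
\begin{proof}
Exhaust $X$ by $\theta$-stable projective subschemes, and let $\mathcal E$ be the direct image of $\FF_p$ on $X/\theta$. Let $\tau,\tau'$ be $1-\theta$ and $(1-\theta)^{p-1}$, in either order. One checks on stalks that
$$0\to\tau'\mathcal E\to\mathcal E\to\tau\mathcal E\oplus\FF_{p,X^\theta}\to0$$
is exact. Defining homology of these sheaves as above, we get exact sequences
$$H_{i+1}(\tau'\mathcal E)\to H_i(\tau\mathcal E)\oplus H_i(X^\theta)\to H_i(X).$$
All terms vanish for large $i$. Descending induction gives $H_i(\tau\mathcal E)=H_i(\tau'\mathcal E)=0$ for $i>d$. Now take $i=d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{base}]
The map $\varphi:y\mapsto b\sigma(y)$ is an automorphism over $\bar k$ of the perfect ind-scheme $\Fl$. Let $X_N$ be the set of $y\in\Fl$ such that $(y,\varphi^Ny)$ has relative position $\le x^{(N)}$. This is $X_{\le x^{(N)}}(b^{(N)})$ for the unramified extension of $F$ of degree $N$. It contains the base point, $X_N\subset X_{pN}$, and $H_i(X_N)=0$ for $i>c_W$ by Lemma \ref{bounded}.

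For $y$ in a fixed Schubert variety, the relative position of $(y,\varphi^Ny)$ is $ux_0^{(N)}u'$ with $u,u'$ of bounded length. It lies in $W_0t^\lambda W_0$ with $\lambda=N\nu_{0,\dom}+O(1)$, whereas $x^{(N)}\in W_0t^\mu W_0$ with $\mu=N\nu_{\dom}+O(1)$. By \eqref{irr} and Lemma \ref{order}(1), the Schubert variety is contained in $X_N$ for large $N$. Therefore
\begin{equation}\label{limit}
\varinjlim_m H_i(X_{p^m})=H_i(\Fl).
\end{equation}

Extend $(s_j)$ to $j\in\Z$ by $s_{j+n}=\sigma(s_j)$. Let $\tilde X_N$ be the space of sequences $(y_j)_{j\in\Z}$ in $\Fl$ such that $(y_{j-1},y_j)$ has relative position $1$ or $s_j$, and $y_{j+Nn}=\varphi^Ny_j$. As $x$ is straight, the fibres of $y_0:\tilde X_N\to X_N$ are those of a Demazure resolution, so $H_i(\tilde X_N)=H_i(X_N)$. The automorphism $(y_j)\mapsto(\varphi^{-N}y_{j+Nn})$ of $\tilde X_{pN}$ has order dividing $p$, and its fixed locus is $\tilde X_N$.

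Let $d\le c_W$ be the largest degree in which some $X_{p^m}$ has non-zero homology. By Lemma \ref{smith}, the transition maps in \eqref{limit} are injective for $i=d$. Since $\Fl$ is acyclic, $d=0$, and $H_0(X_1)$ embeds in $\FF_p$.
\end{proof}

\section{Connecting limits}\label{secconn}

\subsection{Two propositions and the proofs of the main theorems}

\begin{para}
We keep the notation of \ref{gallery}. A \emph{degeneration} is a place $V$ together with an $h\in LG(\KK)$ such that $g_h=h\dot x\sigma(h)^{-1}$ lies in $LG(V)$ and $\bar g_h\in[b]$. For an irreducible projective subscheme $Y\subset\Fl$, put
$$\partial Y=\{\overline{hy}\mid (V,h)\text{ a degeneration with }\bar g_h=b,\ y\in Y(\KK)\}\subset\Fl(\bar k).$$
The main theorems rest on two statements about this set.
\end{para}

\begin{prop}\label{pA}
$\partial Y$ is non-empty and connected.
\end{prop}

\begin{prop}\label{pB}
If $q>3$, then $\partial Y$ contains a point $\dot wI$ with $w\in W$.
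\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{trans}]
Let $G$ be arbitrary. We make the reductions of \S\ref{secred}, and choose $\dot x,b\in G^{\ssc}(L)$ as in \ref{gallery}. Let $\KK$ be an algebraic closure of the function field of $Z$, and $z\in Z(\KK)$ the generic point. Then $z=y^{-1}\dot x\sigma(y)$ with $y\in LG(\KK)$, and by Lemma \ref{surj} we can arrange that $w_G(y)=0$. Let $Y\subset\Fl^0$ be the closure of the image of the point $yI$. Thus $Y\subset X_Z(\dot x)$. We claim that
\begin{equation}\label{union}
X_Z(b)\cap\Fl^0=\bigcup_{t\in\T^{\Phi_b}}t\cdot\partial Y,
\end{equation}
where $\partial Y$ is formed using $G^{\ssc}$. The right side lies in the left, since $Z$ is closed and $\T^{\Phi_b}\subset J_b(F)$.

Conversely let $gI$ be a $\bar k$-point of the left side. Choose a place $V\subset\KK$ with $z\in Z(V)$ and $\bar z=g^{-1}b\sigma(g)$. Write $gy^{-1}=tf(h)$ with $t\in\T(\KK)$ and $h\in LG^{\ssc}(\KK)$. Then
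$$tf(g_h)\sigma(t)^{-1}=gz\sigma(g)^{-1},$$
and this element lies in $\T(V)f(LG^{\ssc}(V))$ and reduces to $b$. As $f(LG^{\ssc}(\KK))$ is normal, we get $t\sigma(t)^{-1}\in\T(V)f(\T^{\ssc}(\KK))$. The Lang map is surjective on $\T(V)$ and on $\T^{\ssc}(\KK)$, and its kernel on $\T(\KK)$ lies in $\T(\bar k)$. So after changing $h$ we may assume $t\in\T(V)$.

By \eqref{integral}, $g_h\in LG^{\ssc}(V)$. Also $f(\bar g_h)=\bar t^{-1}b\sigma(\bar t)$, so $\bar g_h\in\T^{\ssc}(\bar k)b$. By Lang's theorem we can modify $h$ and $t$ by an element of $\T^{\ssc}(\bar k)$ so that $\bar g_h=b$. Then $\bar t\in\T^{\Phi_b}$ and $gI=\bar t\cdot\overline{hyI}$. This proves \eqref{union}.

By Proposition \ref{pA} each $t\cdot\partial Y$ is non-empty and connected. Points of $\Fl$ have open stabilizers in the profinite group $\T^{\Phi_b}$. So \eqref{union} has finitely many components, and they are permuted transitively. With Lemma \ref{surj} this gives Theorem \ref{trans}.

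For Theorem \ref{main} we need \eqref{union} to be connected. If $q>3$, all the sets $t\cdot\partial Y$ contain the point of Proposition \ref{pB}, because $\T$ fixes it. If $G=G^{\ssc}$, then $\partial Y$ is $J_b(F)$-stable by its definition, so these sets coincide. Finally let $Z$ be the closure of a double coset, which after our reductions is $IwI$ with $w\in W$. By Lang's theorem, $IwI$ is swept out by the $\sigma$-conjugates of $f(I^{\ssc}wI^{\ssc})$ under $\T$, so the two double cosets have the same generic Newton point. The left side of \eqref{union} is the variety $X_{\le w}(b)$ for $G^{\ssc}$, and the preceding case applies.
\end{proof}

\subsection{Proof of Proposition \ref{pB}}

\begin{para}\label{standard}
Again let $G$ be simply connected. For $z=(z_j)_{j\in D_0}$ put $g(z)=g_1\cdots g_n$, where $g_j=u_{-a_j}(z_j)$ for $j\in D_0$ and $g_j=\dot s_j$ otherwise. Thus $g(0)=b$.

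Let the $z_j$ be non-zero elements of the maximal ideal of a place $V$. The identity
$$\begin{pmatrix}1&0\\z&1\end{pmatrix}=\begin{pmatrix}1&z^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&-z^{-1}\\z&0\end{pmatrix}\begin{pmatrix}1&z^{-1}\\0&1\end{pmatrix},$$
applied in the reductive quotients of the minimal parahoric subgroups, shows that $g(z)\in I^+t\dot xI^+$, where $t\in\bar S(\KK)$ is a constant times $\prod_{j\in D_0}\beta_j^\vee(z_j)^{-1}$. By Lemma \ref{lang}, $g(z)=g_h$ for some $h\in I(\KK)$. We call $(V,h)$ a \emph{standard} degeneration. In particular $\partial Y\ne\emptyset$.

For $h\in I(\KK)$, let $t_h$ be its image in $\bar S(\KK)$, and put $\lambda(h)=\val(t_h)\in X_*(S)\otimes\val(\KK^\times)$. A standard degeneration has $t_h\Phi(t_h)^{-1}=t$, and hence
\begin{equation}\label{slope}
(q\phi-1)\lambda(h)=\sum_{j\in D_0}\val(z_j)\,\beta_j^\vee.
\end{equation}

Now let $E$ be the perfection of the field of iterated Laurent series over $\bar k$ in variables $z_j$, $j\in D_0$. It is henselian, with residue field $\bar k$ and value group $\bigoplus_j\Z[1/p]\val(z_j)$. Take the standard degeneration with $\KK=\bar E$. For $\gamma\in\Gal(\bar E/E)$ we have $\gamma(h)=hi_\gamma$ with $i_\gamma\in I^\Phi$.
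\end{para}

\begin{lemma}\label{tame}
The homomorphism $\Gal(\bar E/E)\to I^\Phi\to\bar S^\Phi$ is surjective.
\end{lemma}
\begin{proof}
Let $\chi\in X^*(S)$ be trivial on the image, and put $\chi'=\chi\circ(q\phi-1)^{-1}:X_*(S)\to\Z_{(p)}$. As $\chi(t_h)\in E$, \eqref{slope} shows that $\chi'(\beta_j^\vee)\in\Z[1/p]$ for $j\in D_0$. The relation $q\chi'\circ\phi=\chi'+\chi$ extends this to $j\in D$. By Lemma \ref{folds}, $\chi'$ takes values in $\Z[1/p]\cap\Z_{(p)}=\Z$. So $\chi$ factors through the Lang isogeny, and is trivial on $\bar S^\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pB}]
Keep this $h$, and take $y\in Y(\bar k)$. Let $t$ be the Teichm\"uller lift of an element of $\bar S^{\Phi_b}$. Moving $t$ past the factors of $g(z)$ gives $tg(z)\sigma(t)^{-1}=g(\zeta z)$ for some $\zeta_j\in\bar k^\times$. Extend $z_j\mapsto\zeta_jz_j$ to an automorphism $\gamma$ of $\bar E$. It preserves $V$ and is the identity on $\bar k$. We have $\gamma(h)=thi$ with $i\in I^\Phi$, and by Lemma \ref{tame} we can choose $\gamma$ so that $i$ lies in the pro-$p$ group $I^\Phi\cap I^+$.

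Choose a power $N$ of $p$ with $i^Ny=y$ and $t^N=t$. Then $\gamma^N(hy)=t^Nhi^Ny=thy$. Reducing, we find that $t$ fixes $\overline{hy}$.

A Schubert cell is an affine space on which $\bar S^{\Phi_b}$ acts through roots of $S$. So it remains to see that no root $\alpha$ is trivial on $\bar S^{\Phi_b}$. If it were, then $\alpha=q\omega'-\omega$, where $\omega\in X^*(S)$ is non-zero and $\omega'$ is its pullback by the linear part of $x_0\sigma$. For some root $\beta$ of length $1$, the integer $\langle\omega,\beta^\vee\rangle=2(\omega,\beta)$ is non-zero. So $|\omega'|=|\omega|\ge1/2$, and $1\ge|\alpha|\ge(q-1)/2$. This contradicts $q>3$.
\end{proof}

\begin{remark}\label{three}
For $q=3$ the last inequalities force $\alpha=2\omega$. So Theorem \ref{main} also holds for $q=3$ unless some root is divisible by $2$ in $X^*(S^{\ssc})$.
\end{remark}

\subsection{A finite covering}

\begin{para}\label{cover}
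Choose $m>0$ such that $I_m=G_{v,m}$ acts trivially on $Y$. The scheme $\cS=I_m\backslash\overline{IxI}$ is an $I/I_m$-torsor over a Schubert variety, so it is normal and irreducible. The group $I$ acts on it by $g\mapsto hg\sigma(h)^{-1}$. By Lemma \ref{lang}, the open subset $I_m\backslash IxI$ is a single orbit $I/Q$, where
$$Q=\{h\in I\mid h\Phi(h)^{-1}\in I_m\}=Q_0I^\Phi,\qquad Q_0=Q\cap I_m.$$
Thus $I/Q_0\to I/Q$ is a connected finite \'etale Galois covering with group $\Gamma=I^\Phi/I_m^\Phi$. Let $\N$ be the normalization of $\cS$ in $I/Q_0$. It has commuting actions of $I$ and $\Gamma$. As $\cS$ is normal, $\Gamma$ is transitive on the fibres of $\N\to\cS$.

Let $X'$ be the space of pairs $(g,\eta)\in LG\times\N$ such that $g^{-1}b\sigma(g)$ lies in $\overline{IxI}$ and has the same image in $\cS$ as $\eta$, taken modulo $(g,\eta)\sim(gi,i^{-1}\eta)$ for $i\in I$. The map $X'\to X_{\le x}(b)$ is finite and surjective, and $\Gamma$ is transitive on its fibres.
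\end{para}

\begin{prop}\label{igusa}
$X'$ is connected.
\end{prop}

\begin{proof}[Proof of Proposition \ref{pA}, assuming Proposition \ref{igusa}]
Let $\Y\subset\N\times\Fl$ be the closure of $\{(hQ_0,hy)\mid h\in I,\ y\in Y\}$. It is irreducible and projective over $\N$, and over $I/Q_0$ it is isomorphic to $I/Q_0\times Y$. By Zariski's connectedness theorem, all fibres of $\Y\to\N$ are connected. Define $X''$ as the space of triples $(g,\eta,y')$ with $(g,\eta)$ as above and $(\eta,y')\in\Y$, modulo $I$. It is projective over $X'$ with connected fibres, so it is connected. We show that $\partial Y$ is the image of the map
$$X''(\bar k)\to\Fl(\bar k),\qquad(g,\eta,y')\mapsto gy'.$$

Let $(V,h)$ be a degeneration with $\bar g_h=b$, and $y\in Y(\KK)$. By \eqref{iwasawa}, $h=gh_1$ with $g\in LG(V)$ and $h_1\in I(\KK)$. Then $g_{h_1}=g^{-1}g_h\sigma(g)$ is a $V$-point of $\overline{IxI}$. So $(h_1Q_0,h_1y)$ extends to a $V$-point of $\Y$. If $(\eta,y')$ is its reduction, then $(\bar g,\eta,y')$ lies in $X''$ and maps to $\overline{hy}$.

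Conversely, let $(g,\eta,y')\in X''(\bar k)$. The scheme $\overline{IxI}\times_{\cS}\Y$ is an $I_m$-torsor over $\Y$, hence irreducible. A geometric generic point has the form $(z,hQ_0,hy)$ with $z\in I_mg_h$. By Lemma \ref{lang}, $z=g_{hh_1}$ with $h_1\in I_m$, and $hh_1y=hy$. Choose a place $V$ at which this point reduces to $(g^{-1}b\sigma(g),\eta,y')$. The degeneration $(V,ghh_1)$ then shows that $gy'\in\partial Y$.
\end{proof}

\subsection{Proof of Proposition \ref{igusa}}

\begin{para}\label{inertia}
By Proposition \ref{base}, $\Gamma$ is transitive on $\pi_0(X')$. Let $H$ be the stabilizer of a component. We must show that $H=\Gamma$.

Elements of $H$ come from inertia. Suppose that $(V,h)$ is a degeneration with $h\in I(\KK)$, and that $\KK=\bar E$ for a perfect henselian subfield $E\supset\bar k$ over which $g_h$ is defined. For $\gamma\in\Gal(\bar E/E)$ write $\gamma(h)=hi_\gamma$. The point $hQ_0$ extends to $\N(V)$, and its reduction is fixed by all the $i_\gamma$, because $\gamma$ acts trivially on the residue field. As $\bar g_h\in[b]$, the $i_\gamma$ have a common fixed point on $X'$. So they lie in a single conjugate of $H$.

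By Lemma \ref{tame}, it follows that $H$ surjects onto $\bar S^\Phi$. For $0<r<m$, let $\Gamma_r$ be the image of $G_{v,r}^\Phi$ in $\Gamma$, and let $A_r\subset\fm_r^\Phi$ be the image of $H\cap\Gamma_r$. It suffices to prove that $A_r=\fm_r^\Phi$ for each $r$. Since $\Gamma$ acts on $\fm_r$ through $\bar S^\Phi$, the group $A_r$ does not change when $H$ is replaced by a conjugate.

Every homomorphism $\fm_r^\Phi\to\FF_p$ is $\Tr_{k/\FF_p}\circ\psi$ for a $k$-linear form $\psi$. Fix $\psi$ such that $\Tr\circ\psi$ kills $A_r$, and extend it linearly to $\fm_r$. Then $\psi\circ\Phi=\psi^q$, so $\ker\psi$ is $\Phi$-stable. We will show that $\psi=0$. From here on $\KK$ is an algebraic closure of $\bar k(\!(\varpi)\!)$, and $V$ is its valuation ring.

Extend $\val$ to $\KK(u)$, with values in $\mathbb Q\times\Z$ ordered lexicographically, by $\val(u)=(0,1)$. Let $E$ now be the perfection of the henselization of $\KK(u)$, and $\O_E$ its valuation ring.
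\end{para}

\begin{lemma}\label{test}
Let $(V,h)$ be a degeneration with $h\in I(\KK)$. Let $v'\in[v,v+\nu]$, and let $e\in G_{v',r}(E)$ be such that $heh^{-1}$ lies in $LG(\O_E)$ and reduces to $1$. If $\psi(\pr e)=cu$ with $c\in\KK$, then $c\in V$.
\end{lemma}
\begin{proof}
Write $e=h_1\Phi(h_1)^{-1}$ with $h_1\in G_{v,r}(\bar E)$ as in Lemma \ref{lang}. Then $g_{hh_1}=(heh^{-1})g_h$, so \ref{inertia} applies to $hh_1$. For $\gamma\in\Gal(\bar E/E)$ we have $\gamma(h_1)=h_1i_\gamma$ with $i_\gamma\in G_{v,r}^\Phi$, and therefore $\pr(i_\gamma)\in A_r$.

Put $\xi=\psi(\pr h_1)$ and $\zeta=\xi+\xi^p+\dots+\xi^{q/p}$. Then
$$\zeta-\zeta^p=\xi-\xi^q=cu,\qquad\gamma(\zeta)-\zeta=\Tr\psi(\pr i_\gamma)=0.$$
So $\zeta\in E$, and being separable over $\KK(u)$, it lies in the henselization. If $c\notin V$, then $\val(cu)<0$ and $p\val(\zeta)=\val(cu)$. This is impossible in $\mathbb Q\times\Z$.
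\end{proof}

To treat the root lines in $\fm_r$ we need degenerations with $\lambda(h)$ of a prescribed sign.

\begin{lemma}\label{sign}
Let $\mathcal R$ be a $\phi$-orbit of affine roots $a$ with $\langle a,\nu\rangle=0$. There are a degeneration $(V,h)$ with $h\in I(\KK)$, and an $a\in\mathcal R$, such that $\langle a,\lambda(h)\rangle>0$.
\end{lemma}
\begin{proof}
For $h\in LG(\KK)$ and an alcove $C\subset\A$, write $h=gi$ with $g\in LG(V)$ and $i\in I_C(\KK)$. Let $\lambda_C(h)$ be the valuation of the image of $i$ in $\bar S(\KK)$. By \eqref{iwasawa} it is well defined.

Let $C'$ be adjacent to $C$, and let $\beta$ be the affine root which is positive on $C$ and negative on $C'$. In the reductive quotient for their common face, $i$ has image $u_\beta(c)t$ with $t\in\bar S(\KK)$. If $c\in V$, then $\lambda_{C'}(h)=\lambda_C(h)$. Otherwise
$$\begin{pmatrix}1&c\\0&1\end{pmatrix}=\begin{pmatrix}0&1\\-1&c^{-1}\end{pmatrix}\begin{pmatrix}c^{-1}&0\\1&c\end{pmatrix}$$
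shows that $\lambda_{C'}(h)=\lambda_C(h)+\val(c^{-1})\beta^\vee$. Summing along a minimal gallery, we obtain for any two alcoves
\begin{equation}\label{monotone}
(\lambda_{C'}(h)-\lambda_C(h),\,v''-v')\le0\qquad(v'\in C,\ v''\in C').
\end{equation}

The subspace of $X_*(S)_{\mathbb R}$ annihilated by $\mathcal R$ is proper and $\phi$-stable. By Lemma \ref{folds} it does not contain all the $\beta_j^\vee$, $j\in D_0$. Choosing the $\val(z_j)$ suitably in \eqref{slope}, we get a standard degeneration with $\lambda(h)$ outside this subspace. We may assume $\langle a,\lambda(h)\rangle\le0$ for all $a\in\mathcal R$, since otherwise we are done. The set $\mathcal R$ is finite, as its members have the same value at $v$. Let $\chi$ be the sum of their gradients, viewed as a vector. Then $(\chi,\lambda(h))<0$, and in particular $\chi\ne0$.

Let $\A_1=\{v'\in\A\mid\phi(v')=v'+\nu\}$. On this affine space any $a\in\mathcal R$ has gradient a positive multiple of $\chi$. Take a wall parallel to that of $a$ on which $a>a(v)$. It cuts $\A_1$ in a $\phi$-stable hyperplane $\A_2$. The reflections in all the walls containing $\A_2$ generate a finite group normalized by $\phi$. None of these walls contains $v$. So the two halves of $\A_1\setminus\A_2$ lie in opposite chambers of this group, and both chambers are $\phi$-stable. The element $s\in W$ which exchanges them commutes with $\phi$, and acts on $\A_1$ as the reflection in $\A_2$. Thus $s\chi=-\chi$, and $sv-v$ is a positive multiple of $\chi$.

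By Lang's theorem for $\T$, $s$ has a $\Phi$-fixed representative $\dot s$. Then $(V,h\dot s)$ is a degeneration, and $\lambda_\fa(h\dot s)=s^{-1}\lambda_{s\fa}(h)$. By \eqref{monotone},
$$(\chi,\lambda_\fa(h\dot s))=-(\chi,\lambda_{s\fa}(h))\ge-(\chi,\lambda(h))>0.$$
Write $h\dot s=gh'$ with $g\in LG(V)$ and $h'\in I(\KK)$. Then $(V,h')$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{igusa}]
\emph{Step 1: $\psi$ kills the root lines of $\fm_r$.} These are permuted by $\Phi$. Given an orbit, choose $h$ and $a$ as in Lemma \ref{sign}, and apply Lemma \ref{test} to $e=h^{-1}u_a(u)h\in G_{v,r}(E)$. Here $c=a(t_h)^{-1}\psi(\pr u_a(1))$. The first factor is not in $V$, and the second is in $\bar k$. So $\psi(\fu_a)=0$, and $\psi$ kills the whole orbit.

\emph{Step 2: $\psi$ kills certain lines in $\ft_r$.} Let $(V,h)$ be a standard degeneration, and $j\in D_0$. We use \ref{rankone} for $a_j$, so that $g_j\in U_-$ and $d(g_j)=d_0[z_j]^\delta$. Suppose that some central element of $U_-(L)$ has corner entry $d_1$ with $\ord(d_1/d_0)=r$. We claim that $\psi(\ft_{\beta_j,r})=0$.

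Let $e_0\in U_-$ be the central element with corner entry $d_1[u]$. It lies in $G_{v',r}$ for all $v'$ on the wall of $a_j$. Write $g_j=n_1\iota(d(g_j))^{-1}\dot mn_2$ as in \eqref{bruhat}. Then $n_1$ lies in the affine root group of $a_j$, so it fixes $\fa$ and that wall. Applying \eqref{bruhat} also to $e_0g_j$, we find
$$e_1:=n_1^{-1}e_0n_1\in U_+\,\iota\bigl(1+(d_1/d_0)[u/z_j^\delta]\bigr)^{-1}U_-.$$
Put $g'=g_1\cdots g_{j-1}$, $\dot w=\dot s_1\cdots\dot s_{j-1}$ and $i=h^{-1}g'n_1\dot w^{-1}$. Define
$$e=h^{-1}g'e_0g'^{-1}h=i\,(\dot we_1\dot w^{-1})\,i^{-1}.$$
Then $heh^{-1}$ lies in $LG(\O_E)$ and reduces to $1$.

In the building over $\mathbb W(\KK)[1/\epsilon]$, the galleries $(hC_l)$ and $(g_1\cdots g_l\fa)$, $0\le l\le n$, have the same ends and the same reduced type, so they agree. Hence $i$ fixes $C_{j-1}$ and $C_j$, and $e\in G_{v_j,r}(E)$. If $v'$ is an interior point of the common face of these two alcoves, then $i\in\T G_{v',0+}$. So conjugation by $i$ does not change the $T$-component of an element of $G_{v',r}$ modulo $T_{r+}$. Consequently the $\ft_r$-component of $\pr(e)$ is $uz_j^{-\delta}$ times a constant basis vector of $\ft_{\beta_j,r}$. By Step 1 the other components do not contribute to $\psi(\pr e)$. Since $z_j^{-\delta}\notin V$, Lemma \ref{test} proves the claim. As $\ker\psi$ is $\Phi$-stable, $\psi$ also kills $\ft_{\beta_{j+ln},r}$ for all $l\ge0$.

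\emph{Step 3: $\psi$ kills $\ft_r$.} Suppose $\ft_{\beta_j,r}\ne0$, so that $r\in\ord(L_1^\times)$. By \ref{rankone}, the element $d_1$ of Step 2 always exists in the case of ${\rm SL}_2$. In the unitary case it exists if $\beta_j$ is divisible and $r\in\ord(L_2^\times)$, or if $\beta_j$ is multipliable and $r\notin\ord(L_2^\times)$. So there is a large subset $D'\subset D$ such that $\psi$ kills $\ft'=\sum_{j\in D'}\ft_{\beta_j,r}$.

The reflection in $\beta_j$ acts trivially on $T/T_{\beta_j}$, hence on $\ft_r/\ft_{\beta_j,r}$. By Lemma \ref{folds}, $\ft'$ is therefore $W_0$-stable. As every reflection is conjugate to one of these generators, $\ft'$ contains all the $\ft_{a,r}$. Thus $\ft'=\ft_r$ and $\psi=0$.
\end{proof}

\section{Application to $p$-divisible groups}\label{secRZ}
\setcounter{subsection}{1}
\setcounter{equation}{0}

\begin{para}
Let $F=\mathbb Q_p$, and let $\mathbb X$ and $\mathbb Y$ be as in the introduction, of height $h$. Take $G={\rm GL}_h$ and $K={\rm GL}_h(W(\bar k))$. Dieudonn\'e theory identifies the perfection of the reduced Rapoport-Zink space of $\mathbb X$ with $X_\mu(b)$, for a minuscule $\mu$ (\cite{RZ}, \cite[\S3]{Zh}). The height of the quasi-isogeny becomes $w_G$, up to sign.

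A $p$-divisible group over $\bar k$ is a \emph{specialization} of $\mathbb Y$ if it is the special fibre of a $p$-divisible group over a place $V$, whose generic fibre becomes isomorphic to $\mathbb Y$ over a common extension field of the two fields over $\bar k$. We use the same definition for principally quasi-polarized groups, with isomorphisms preserving the polarizations.
\end{para}

\begin{proof}[Proof of Theorem \ref{RZ}]
Let $Z\subset LG$ be the closure of the image of the $K$-$\sigma$-conjugacy class of the Frobenius matrix of $\mathbb Y$. It is a bound, and $[b_Z]$ is the isogeny class of $\mathbb Y$. Over a perfect valuation ring, $p$-divisible groups are classified by their Dieudonn\'e modules \cite{Be}. So the $\bar k$-points of $Z$ are the Frobenius matrices of the specializations of $\mathbb Y$, and $\mathcal M(\mathbb Y)=X_Z(b)$. The condition on the polygons says that $(Z,b)$ is Hodge-Newton irreducible.

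The first claim now follows from Theorem \ref{main} if $p>3$, and from Remark \ref{three} if $p=3$ and $h\ge3$. If $h=2$, then $\mathbb X$ is supersingular and $\mathcal M$ has one point of each height, so Theorem \ref{trans} suffices.

In the polarized case the Frobenius matrices are symplectic similitudes with multiplier $p$, up to $\sigma$-conjugation by ${\rm Sp}_h(W(\bar k))$. Choose such a similitude $\dot\tau$ which normalizes an Iwahori subgroup $I$ of ${\rm Sp}_h(W(\bar k))$, and twist by it as in \S\ref{secred}. The preimage of our locus at level $I$ is then a variety $X_Z(b)$ for an inner form of ${\rm Sp}_h$, with $(Z,b)$ Hodge-Newton irreducible. This group is simply connected, so Theorem \ref{main} applies for every $p$.
\end{proof}

\end{document}
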